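# All exact travelling waves in bimodal optical fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the coupled nonlinear Schrödinger equations (CNLSE) of a bimodal fiber with linear coupling $\kappa\neq0$ and cross-phase modulation coefficient $\sigma$. Without any ansatz, we determine all travelling waves whose Stokes parameters are meromorphic in the time variable. This class contains every travelling wave that the Hirota method or an elliptic-function expansion can produce. The result holds for both signs of the dispersion and for every $\sigma\in(1/5,2]$ except the integrable value $\sigma=1$, so it covers the whole nonintegrable range of real fibers. Besides continuous waves and two known reductions there is exactly one further family. It consists of two interleaved pulse trains and requires anomalous dispersion.

## I. Introduction

Periodic waves in optical fibers model high-repetition-rate pulse trains, and closed-form solutions relate the period, power and width of the pulses to the fiber parameters. Two polarization modes obey the CNLSE

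$$
\begin{aligned}
i\psi_{1z}-\beta\psi_{1tt}+\kappa\psi_2+(|\psi_1|^2+\sigma|\psi_2|^2)\psi_1&=0,\\
i\psi_{2z}-\beta\psi_{2tt}+\kappa\psi_1+(|\psi_2|^2+\sigma|\psi_1|^2)\psi_2&=0 .
\end{aligned}\tag{1}
$$

Here $\beta=-1$ for anomalous and $\beta=1$ for normal group-velocity dispersion (GVD). The real constant $\kappa\ne0$ is due to twist or deformation of the fiber. The cross-phase modulation (XPM) coefficient of a real fiber lies in $2/3\le\sigma\le2$, and $\sigma=1$ reduces to the integrable Manakov system [1].

Elliptic solutions of Eqs. (1) were found in Refs. [2,3]. Chow, Nakkeeran and Malomed [4] used the Hirota method to obtain three families for anomalous GVD and two for normal GVD. These solutions have complex conjugate profiles in the two modes, an assumption that reduces the problem to the integrable Garnier system. Christiansen, Eilbeck, Enolskii and Kostov [5] solved that system in genus-two theta functions. Exact solutions with unequal intensities are known at $\sigma=3$ [6,7], outside the fiber range. To our knowledge, it has remained open which exact waves exist in the fiber range once the assumption is dropped.

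The aim of this paper is to answer that question. We build on Eremenko's combination of Laurent series with Nevanlinna theory [8], which also gave all meromorphic travelling waves of the cubic and quintic Ginzburg–Landau equations [9], and on the matching of partial fractions to Laurent series [10]. Eremenko's theorem requires finitely many Laurent series, whereas our system has continuous families of them even when its first integrals are fixed. The way around this is that the intensity difference vanishes at every pole that carries a free parameter.

Section II gives the new solutions and the classification. Section III treats solitons, and Section IV concludes. The longer calculations and a comparison with earlier results are in three Appendices.

## II. Exact waves of the CNLSE system

A *travelling wave* is a nonzero solution $\psi_l=u_l(t-Vz)e^{-i\Omega z}$, $l=1,2$, with complex profiles $u_l$ that are smooth on the real line. We call it *exact* if the products $u_lu_m^*$, or equivalently the Stokes parameters, extend to meromorphic functions on the complex plane. The profiles themselves may have branch points, as chirped elliptic waves usually do. A Galilean boost multiplies both profiles by the same phase factor, so we set $V=0$.

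Three classes are known for either sign of the GVD.

**(0) Continuous waves:** $u_l=C_le^{i\varpi t}$.

**(I) Scalar waves:** $u_2=\pm u_1$, where $-\beta u_1''+(\Omega\pm\kappa)u_1+(1+\sigma)|u_1|^2u_1=0$.

**(II) Garnier waves:** $u_1=u_2^*=(\xi+i\eta)/2$, where $\xi,\eta$ are real and

$$
\begin{aligned}
-\beta\xi''+(\Omega+\kappa)\xi+\tfrac14(1+\sigma)(\xi^2+\eta^2)\xi&=0,\\
-\beta\eta''+(\Omega-\kappa)\eta+\tfrac14(1+\sigma)(\xi^2+\eta^2)\eta&=0 .
\end{aligned}
$$

### A. The anomalous-dispersion regime

For $\beta=-1$ and any $\sigma>0$ there is another class.

**(III) Interleaved trains:** with modulus $0<k<1$ and $k'=\sqrt{1-k^2}$,

$$
\psi_1=\sqrt2\,r\,\mathrm{dn}(rt)\,e^{-i\Omega z},\qquad
\psi_2=-\mathrm{sgn}(\kappa)\frac{\sqrt2\,rk'}{\mathrm{dn}(rt)}\,e^{-i\Omega z},\tag{2}
$$

$$
\Omega=-r^2(2-k^2),\qquad |\kappa|=2\sigma r^2k'. \tag{3}
$$

Here $u_1u_2=-\kappa/\sigma$, so the linear coupling cancels the XPM term in each equation. What remains is $u''+\Omega u+u^3=0$. Both profiles solve it, since $k'/\mathrm{dn}(rt)=\mathrm{dn}(rt+K)$.

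The pulses of one mode lie midway between those of the other. Each mode has peak power $2r^2$, minimum power $2r^2k'^2$, and energy $4rE$ per period $T=2K/r$, where $K$ and $E$ are the complete elliptic integrals. The product $K\sqrt{k'}$ decreases from $\pi/2$ to $0$ as $k$ grows. Hence there is one train for each period $T<\pi\sqrt{2\sigma/|\kappa|}$.

**Theorem.** *Let $\kappa\ne0$, $1/5<\sigma\le2$ and $\sigma\neq1$. Up to a shift of $t$, a common constant phase and a Galilean boost, every exact travelling wave of Eqs. (1) belongs to class (0), (I), (II) or (III). Class (III) occurs only for anomalous GVD.*

Some restriction on $\sigma$ is necessary. Define

$$
X=\frac{11-\sigma}{\sigma-1},\qquad x^2=X,\qquad a=\frac5{\sigma-1}=\frac{X+1}2 . \tag{4}
$$

For $6<\sigma<11$ we have $0<X<1$. Put $W=r\,\mathrm{cn}(\sqrt2\,rt,1/\sqrt2)$ and $\Theta=\int_0^tW\,dt$, with $|\kappa|=3r^2\sqrt{1-X}$. Then

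$$
\psi_1=\sqrt{a(1+x)}\,We^{i(1-x)\Theta},\qquad
\psi_2=-\mathrm{sgn}(\kappa)\sqrt{a(1-x)}\,We^{-i(1+x)\Theta}\tag{5}
$$

is a chirped exact wave outside the four classes. To check this, use $W''=-2W^3$ and $W^2+iW'=r^2e^{-2i\Theta}$. They give

$$
\frac{\psi_{1tt}}{\psi_1}+|\psi_1|^2+\sigma|\psi_2|^2=3(1-x)(W^2+iW')=-\kappa\frac{\psi_2}{\psi_1}.
$$

The second equation follows on changing the sign of $x$ and conjugating.

### B. The normal-dispersion case

For $\beta=1$ the theorem says that classes (0), (I) and (II) are complete. In particular, an exact wave with nonconstant Stokes parameters has $|\psi_1|\equiv|\psi_2|$.

The two regimes can be treated together. Put $v_l=-\beta u_l^*$, and for $\beta=1$ reverse the signs of $\Omega$ and $\kappa$. Define the *Stokes functions*

$$
N_l=u_lv_l,\quad N=N_1+N_2,\quad D=N_1-N_2,\quad P=u_1v_2,\quad Q=u_2v_1 .
$$

With $U_1=-\Omega-N_1-\sigma N_2$ and $U_2=-\Omega-N_2-\sigma N_1$, both $(u_1,u_2)$ and $(v_1,v_2)$ solve

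$$
u_1''=U_1u_1-\kappa u_2,\qquad u_2''=U_2u_2-\kappa u_1. \tag{6}
$$

Since $\kappa\ne0$, neither profile vanishes identically. Let $J_l=u_l'v_l-u_lv_l'$. There are two first integrals, $J=J_1+J_2$ and

$$
\mathcal E=u_1'v_1'+u_2'v_2'+\kappa(P+Q)+\Omega N+\tfrac14[(1+\sigma)N^2+(1-\sigma)D^2].
$$

Differentiation gives

$$
4PQ=N^2-D^2,\qquad J_1'=\kappa(P-Q),\qquad P'Q-PQ'=J_1N-JN_1,\tag{7}
$$

$$
N''+4\kappa(P+Q)+4\Omega N+\tfrac32[(1+\sigma)N^2+(1-\sigma)D^2]=2\mathcal E,\tag{8}
$$

$$
[D'''+4\Omega D'+(3+\sigma)ND'+(3-\sigma)N'D]'+2\kappa D[(\sigma-1)(P+Q)+2\kappa]=0 .\tag{9}
$$

To obtain Eq. (9), note that its first bracket equals $-2\kappa(u_1'v_2-u_1v_2'+u_2v_1'-u_2'v_1)$. By Eq. (7), $J_1$ and $J_2$ are meromorphic for an exact wave.

### C. Completeness of the list

We now prove the theorem. Its hypotheses imply $X\ge9$ if $\sigma>1$, and $X<-13$ if $\sigma<1$.

If all Stokes functions are constant, Eq. (7) shows that $u_1'/u_1$ and $u_2'/u_2$ are the same constant. This is class (0).

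Suppose next that $D\equiv0$, and put $u_\pm=u_1\pm u_2$. Then $u_\pm''=(U_1\mp\kappa)u_\pm$ and $\mathrm{Re}(u_+u_-^*)=0$. If $u_+\equiv0$ or $u_-\equiv0$, we have class (I).

Otherwise $u_-=i\rho u_+$ on some interval, with $\rho$ real, and $\rho$ is not constant because $\kappa\neq0$. The constants $\mathrm{Im}(u_\pm^*u_\pm')$ are related by the factor $\rho^2$, so both vanish. After a phase rotation $u_+$ is real and $u_-$ is imaginary, and by analyticity this holds on the whole line. This is class (II).

From now on $D\not\equiv0$ and the Stokes functions are not all constant. A *pole* means a pole of one of them, and $\tau$ denotes the displacement from it. There are no real poles. The next two lemmas are proved in Appendix A.

**Lemma 1.** *Let $\Gamma=1+\sum_f\big(|f'/f|+|(f'/f)'|^{1/2}\big)$, where $f$ runs over those of $N_1,N_2,P,Q,J_1,J_2$ that are not identically zero. Uniformly in the complex plane:*

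- *$u_l'/u_l$ and $v_l'/v_l$ are $O(\Gamma)$;*
- *$N_l$, $(u_2/u_1)^{\pm1}$ and $(v_2/v_1)^{\pm1}$ are $O(\Gamma^2)$;*
- *$P$ and $Q$ are $O(\Gamma^4)$.*

**Lemma 2.** *Write $N_l=-a_l\tau^{-2}+\cdots$. Every pole has one of the following types.*

| Type | $(a_1,a_2)$ | Behavior of $P$ and $Q$ |
|---|---|---|
| $A_1$, $A_2$ | $(2,0)$, $(0,2)$ | both equal $-\kappa/\sigma+O(\tau^2)$ |
| $S$ | $a_1=a_2=2/(1+\sigma)$ | both have double poles |
| $L$ | $a_1=a_2=6/(1+\sigma)$ | $P$ has a fourth-order pole, $Q$ is regular |
| $E_\pm$ | $a(1\pm x,\,1\mp x)$ | $\kappa P\sim6a(X-1)\tau^{-4}$, $\ Q=-a\kappa/6+O(\tau^2)$ |
| $\tilde L$, $\tilde E_\pm$ | as for $L$, $E_\pm$ | $P$ and $Q$ interchanged |

*The principal parts contain only even powers of $\tau$. Moreover:*

*(a) At a pole of type $A_l$, $E_\pm$ or $\tilde E_\pm$, the type and the values of $\mathcal E$ and $J$ determine the Stokes functions.*

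*(b) At an $S$ pole, $D$ has a zero of order at least three.*

*(c) About an $L$ or $\tilde L$ pole, $N,P,Q$ are even, while $D$ is odd and vanishes at the pole.*

We use "$A$ pole", "$L$ pole" and "$E$ pole" for any type denoted by that letter. Let $\Lambda$ be the discrete group of common periods of the Stokes functions. It is invariant under conjugation. Points are counted modulo $\Lambda$, and $\equiv$ between points means congruence. By Lemma 2(a), each of the six $A$ and $E$ types occurs at most once.

**Lemma 3.** *The Stokes functions are elliptic, rational in one exponential, or rational, according as $\Lambda$ has rank 2, 1 or 0. In the last two cases they are bounded at the ends of the period strip, or at infinity.*

*Proof.* Rank 2 is immediate. Let $\mathcal T(R)$ be the sum of the Nevanlinna characteristics of $N_1,N_2,P,Q$. By Lemma 1 and the lemma on the logarithmic derivative [11], their proximity functions are $O(\log[R\mathcal T(R)])$ outside a set of finite measure.

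Each pole has order at most four and is a pole or a zero of $D$. The first main theorem therefore gives

$$
\mathcal T(R)\le C\,\mathcal N(R,D)+O(\log[R\mathcal T(R)]),
$$

where $\mathcal N(R,D)$ is the counting function of the poles of $D$. These are the $A$ and $E$ poles, which form at most six classes. Hence $\mathcal T=O(R)$ in rank 1 and $\mathcal T=O(\log R)$ in rank 0. A periodic function of characteristic $O(R)$ is rational in the corresponding exponential, and a function of characteristic $O(\log R)$ is rational. Then $\Gamma$ is bounded at the ends, and Lemma 1 gives the last claim. ∎

Each Stokes function is thus a constant plus a finite combination of shifted functions $\wp$ and $\wp''$, where $\wp$ is the possibly degenerate Weierstrass function of $\Lambda$. The function $D$ has at most as many zeros as poles, counted with multiplicity. An $A$ or $E$ pole must exist, since otherwise $D$ would be a constant that vanishes at the remaining poles.

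Two operations preserve Eq. (6), $\mathcal E$ and $J$. One is the exchange of the modes. The other is $t\to-t$ combined with $u\leftrightarrow v$. Lemma 2(a) therefore gives the first two rules below, and the third expresses reality.

- **(R1)** If one of the pairs $(A_1,A_2)$, $(E_+,\tilde E_-)$, $(E_-,\tilde E_+)$ occurs with separation $h$, then the shift by $h$ exchanges the modes. So $h$ is a half-period and $D(t+h)=-D(t)$.
- **(R2)** Reflection about an $A$ pole, or about the midpoint of an $E_\pm$ and an $\tilde E_\pm$ pole, preserves $N$ and $D$ and interchanges $P$ and $Q$.
- **(R3)** Conjugation preserves the types $A_l$ and $S$ and interchanges $L$ and $\tilde L$. It sends $E_\pm$ to $\tilde E_\pm$ if $\sigma>1$, and to $\tilde E_\mp$ if $\sigma<1$.

Suppose that an $A$ pole $t_A$ exists. It is congruent to its conjugate, so there is a least imaginary period $2\omega'$. As no pole is real, $\mathrm{Im}\,t_A$ is an odd multiple of $|\omega'|$. For the same reason $\Lambda$ is not rhombic. It is either generated by $2\omega'$, or rectangular with least real period $2\omega$.

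In this situation *there is no $L$ pole*. If $t_L$ were one, Lemma 2(c) would make $2(t_L-t_L^*)$ a period, while $t_L-t_L^*$ is not a period by (R3). So $2\,\mathrm{Im}\,t_L$ would be an odd multiple of $|\omega'|$, and the reflected pole $2t_L-t_A$ would be congruent to a real point.

**Lemma 4.** *There are no $E$ poles.*

This is proved in Appendix B. It follows that an $A$ pole exists and that there are no $L$ poles.

If only one $A$ type occurred, say $A_1$, then $D$ would have at most two zeros, which excludes $S$ poles. Then $N_2$ would have no poles and would vanish at $A_1$, giving $N_2\equiv0$. So both $A_1$ and $A_2$ occur, and $D$ has at most four zeros. By (R1), $S$ poles come in pairs and would require six zeros, so there are none.

Hence $P$ and $Q$ have no poles, and $P=Q=-\kappa/\sigma$. By Eq. (7), $J_1$ and $J_2$ are constant. They vanish at $A_2$ and $A_1$ respectively, so after a phase rotation both profiles are real. They are nonconstant, have no real zeros, and solve $u''+\Omega u-\beta u^3=0$.

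For $\beta=1$ this is impossible, because the nonconstant solutions defined on the whole line are sn and tanh waves. For $\beta=-1$ we get $u_1=\sqrt2\,r\,\mathrm{dn}(rt)$, up to shift and sign. Here $k<1$, since $u_2=-\kappa/(\sigma u_1)$ solves the same equation and is therefore bounded. That equation also fixes the amplitude of $u_2$, which gives Eqs. (2) and (3). The theorem is proved. ∎

## III. The soliton limit

As $k\to1$ at fixed $r$, the wave (2) tends to the one-mode soliton $\psi_1=\sqrt2\,r\,\mathrm{sech}(rt)e^{ir^2z}$, $\psi_2=0$. By Eq. (3), this limit requires $\kappa\to0$.

At fixed $\kappa\ne0$ the theorem applies to solitary waves directly, since periodicity was not assumed. In its range of $\sigma$, every exact bright, dark or anti-dark soliton and every exact domain wall belongs to class (I) or (II). Solitons with unequal intensities therefore never have meromorphic Stokes parameters. In particular, the exact domain walls and asymmetric dark solitons found at $\sigma=3$ [6,7] have no exact counterparts at $\sigma=2/3$ or $\sigma=2$.

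## IV. Conclusions

We have classified the exact travelling waves of Eqs. (1) for both signs of the GVD and all nonintegrable XPM coefficients of real fibers. The only nonconstant ones with unequal intensities are the interleaved trains (2). No other choice of theta or elliptic functions can yield a wave outside the four classes.

The theorem does not concern waves whose Stokes parameters have more complicated singularities. We have not studied stability, and we have not classified the ranges $\sigma\le1/5$ and $\sigma>2$. Equation (5) shows that the list becomes longer in part of the latter range.

## Appendix A: Expansions at the poles

### 1. Proof of Lemma 1

Put $\phi_l=J_l/(2N_l)$. Then $u_l'/u_l$ and $v_l'/v_l$ equal $N_l'/(2N_l)\pm\phi_l$. Also $\phi_1-\phi_2=\frac12[\ln(P/Q)]'=O(\Gamma)$ and $\phi_l'=O(\Gamma|\phi_l|)$. Hence each of $u_l''/u_l$ and $v_l''/v_l$ equals $\phi_1^2+O(\Gamma^2+\Gamma|\phi_1|)$. We have $N_1\phi_1+N_2\phi_2=J/2$, and Eq. (6) gives

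$$
\Big(U_1-\frac{u_1''}{u_1}\Big)\Big(U_2-\frac{u_2''}{u_2}\Big)=\kappa^2,\qquad
N_1\Big(U_1-\frac{u_1''}{u_1}\Big)=N_2\Big(U_2-\frac{v_2''}{v_2}\Big).
$$

Let $Y=|N_1|+|N_2|+|\phi_1|^2$, and suppose that $Y/\Gamma^2\to\infty$ along a sequence of points. Then $(N_1/Y,N_2/Y,\phi_1/\sqrt Y)$ has a nonzero limit point $(\nu_1,\nu_2,f)$ with

$$
f(\nu_1+\nu_2)=0,\qquad(\nu_1-\nu_2)(\nu_1+\nu_2+f^2)=0,
$$
$$
(\nu_1+\sigma\nu_2+f^2)(\nu_2+\sigma\nu_1+f^2)=0 .
$$

For $\sigma\ne\pm1$ this system has only the zero solution. So $Y=O(\Gamma^2)$. The remaining bounds follow from $\kappa u_2/u_1=U_1-u_1''/u_1$, $Q=N_1u_2/u_1$ and their analogues. ∎

### 2. Proof of Lemma 2

*Leading terms.* Near any point $\Gamma=O(1/|\tau|)$. By Lemma 1, $u_l$ and $v_l$ are powers $\tau^{m_l}$ and $\tau^{\tilde m_l}$ times nonvanishing holomorphic functions. The differences $\Delta=m_2-m_1$ and $\tilde\Delta=\tilde m_2-\tilde m_1$ are integers in $[-2,2]$, and $N_l$ has at most a double pole.

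Put $c_1=a_1+\sigma a_2$ and $c_2=a_2+\sigma a_1$. By Eq. (6), $m_1(m_1-1)=c_1$ unless $\Delta=-2$, and $m_2(m_2-1)=c_2$ unless $\Delta=2$. The same holds with tildes.

If $a_1=a_2=0$, all exponents are nonnegative integers and there is no pole.

If $a_1\ne0=a_2$, then $m_1+\tilde m_1=-2$ and $\Delta+\tilde\Delta\ge1$. This forces $m_1=\tilde m_1=-1$, $a_1=2$ and $c_2=2\sigma$. Since $2\sigma\notin\{0,2,6\}$, we need $\Delta=\tilde\Delta=2$. Then $u_2/u_1\sim v_2/v_1\sim\kappa\tau^2/(2\sigma)$. This is type $A_1$, and $A_2$ is symmetric to it.

If $a_1a_2\ne0$, then $\tilde\Delta=-\Delta$. For $|\Delta|\le1$ all exponents equal $-1$, which is type $S$. Otherwise, up to $u\leftrightarrow v$, we have $\Delta=2$ and

$$
(m_1,m_2,\tilde m_1,\tilde m_2)=(\chi-2,\ \chi,\ -\chi,\ -\chi-2).
$$

Then $c_{1,2}=\chi^2\mp5\chi+6$, and

$$
\frac{\kappa u_1}{u_2}\sim\frac{6(1+\chi)}{\tau^2},\quad
\frac{\kappa v_2}{v_1}\sim\frac{6(1-\chi)}{\tau^2},\quad
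a_1+a_2=\frac{2\chi^2+12}{1+\sigma},\quad a_1-a_2=\frac{10\chi}{\sigma-1}.
$$

The $\tau^{-3}$ term of $J$ vanishes only if $\chi(a_1+a_2)=a_1-a_2$. Hence $\chi=0$, which is type $L$, or $\chi=\pm x$, which is type $E_\pm$.

*Higher terms.* Divide $u_l$ and $v_l$ by their leading terms, and let $\alpha_l$ and $\tilde\alpha_l$ be the coefficients of $\tau^j$ in the quotients. They satisfy a linear system whose inhomogeneous part depends only on lower orders. For $\Delta=2$ the homogeneous part is

$$
\begin{aligned}
j(j+2\chi-5)\alpha_1&=\delta_1,&\quad (j-3)(j-2\chi+2)\tilde\alpha_1+6(1-\chi)\tilde\alpha_2&=\delta_1,\\
j(j-2\chi-5)\tilde\alpha_2&=\delta_2,&\quad (j-3)(j+2\chi+2)\alpha_2+6(1+\chi)\alpha_1&=\delta_2,
\end{aligned}\tag{A1}
$$

where $\delta_1=a_1(\alpha_1+\tilde\alpha_1)+\sigma a_2(\alpha_2+\tilde\alpha_2)$, and $\delta_2$ is obtained by exchanging the indices.

Put $s=j(j-3)$ and $\gamma=(1-\sigma)/(1+\sigma)$. For type $S$ the system is $s\alpha_l=s\tilde\alpha_l=\delta_l$. For type $A_1$ it is block triangular, with $s\alpha_1=s\tilde\alpha_1=2(\alpha_1+\tilde\alpha_1)$ and diagonal entries $j(j+1)-2\sigma$ for the second mode. The determinants are

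$$
\begin{aligned}
A:&\quad s(s-4)[j(j+1)-2\sigma]^2, & S:&\quad s^2(s-4)(s-4\gamma),\\
L:&\quad s(s-4)(s-18)(s-10-12\gamma),\quad & E:&\quad s(s-4)[s^2-(10X+18)s+60X(X-1)].
\end{aligned}
$$

The last quadratic has no real roots when $|X|\ge9$. In our range of $\sigma$, the only positive integer roots are therefore $j=3,4$, together with $j=6$ for type $L$.

The system at $j=1$ is homogeneous, so all first-order coefficients vanish. A fourth-order pole of $P$ or $Q$ has no residue, because $\kappa(P-Q)=J_1'$. Thus the principal parts are even.

*Type $A_1$.* The order $j=2$ gives

$$
N_1=-2(\tau^{-2}+\Omega/3)+O(\tau),\qquad N_2=O(\tau^2). \tag{A2}
$$

At $j=3$ the kernel has $\tilde\alpha_1=-\alpha_1$ and changes $J$ by $-12\alpha_1$. At $j=4$ it has $\tilde\alpha_1=\alpha_1$ and changes $\mathcal E$ by $20\alpha_1$. This proves (a) for $A$ poles.

*Order three for types $E$ and $L$.* At $j=3$ the system is homogeneous. Its solution is $\tilde\alpha_2=-\alpha_1=\nu/6$, $\delta_1=(1-\chi)\nu$, $\delta_2=-(1+\chi)\nu$, with $\nu$ free. The coefficients of $\tau$ in $N$ and $D$ are $2\chi\nu/(1+\sigma)$ and $2\nu/(\sigma-1)$, and

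$$
J=\frac{2(3\chi^2-X)}{1+\sigma}\,\nu . \tag{A3}
$$

So $J$ fixes $\nu$.

*Type $E_+$.* Define

$$
N=-2an,\quad D=-2axd,\quad\kappa P=6a(X-1)p,\quad\kappa Q=6a(X-1)q,
$$
$$
\lambda=\frac{\kappa^2}{36(X-1)},\qquad\theta=\frac{\Omega}{15(3X^2-2X+2)},
$$

and write

$$
n=\tau^{-2}+n_2+n_3\tau+n_4\tau^2+\cdots,\qquad d=\tau^{-2}+d_2+d_3\tau+d_4\tau^2+\cdots,
$$
$$
p=\tau^{-4}+p_2\tau^{-2}+p_4+\cdots,\qquad q=-\lambda(1+q_2\tau^2+q_3\tau^3+q_4\tau^4+\cdots).
$$

At $j=2$ one replaces $\delta_l$ by $\delta_l-\Omega$ in Eq. (A1). The solution is

$$
\alpha_1=(1+19x-4x^2-\tfrac{17}2x^3)\theta,\qquad\tilde\alpha_1=(3-x-3x^2+\tfrac{17}2x^3)\theta,
$$

with $\tilde\alpha_2(x)=\alpha_1(-x)$ and $\alpha_2(x)=\tilde\alpha_1(-x)$. Orders two and three thus give

$$
n_2=(11X+4)\theta,\quad d_2=(22-7X)\theta,\quad p_2=(2-8X)\theta,\quad q_2=6(1-X)\theta,\tag{A4}
$$
$$
5Xd_3=(X+6)n_3.\tag{A5}
$$

At order four, Eqs. (7) and (9) read

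$$
\begin{aligned}
&(X-1)(q_4+p_2q_2+p_4)=X(2d_4+d_2^2)-2n_4-n_2^2,\\
&2q_4=n_4+3p_2n_2-p_2q_2-3(p_4+\lambda),\\
&(X+11)(d_4-n_4)+3(X-1)[5(d_4+d_2p_2+p_4)+7\lambda]=0 .
\end{aligned}
$$

Eliminating $q_4$ from the first two relations gives

$$
\frac{(X+3)n_4-4Xd_4}{X-1}-p_4-3\lambda=(314X^2-670X-4)\theta^2. \tag{A6}
$$

Adding $3(X-1)$ times Eq. (A6) to the third gives

$$
n_4+2d_4+6(p_4+\lambda)=(51X^2+420X-336)\theta^2. \tag{A7}
$$

A kernel vector at $j=4$ therefore changes $(n_4,d_4,p_4)$ by $c\,(22X+2,\,7X+17,\,-6X-6)$. If $c=0$, then $\delta_1=\delta_2=0$, and Eq. (A1) shows that the vector is zero. By Eq. (8), the vector changes $\mathcal E$ by $-10ac(15X^2-25X-14)$, and this polynomial is nonzero in our range. This proves (a) for $E_+$. The other $E$ types follow by symmetry.

*Type $S$.* Insert $D\sim c\tau^m$ into Eq. (9). The leading order gives

$$
(m-3)(m-4)\Big[m(m+1)-\frac{2(3-\sigma)}{1+\sigma}\Big]=0 .
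$$

The fraction lies in $(0,6)$ and differs from 2, so $m=3$ or $4$. This proves (b).

*Type $L$.* The recursion is invariant under $\tau\to-\tau$ and under the swap $\Pi$: $\alpha_1\leftrightarrow\tilde\alpha_2$, $\alpha_2\leftrightarrow\tilde\alpha_1$. The determinant of Eq. (A1) is $(s-4)(s-18)$ on $\Pi$-even vectors and $s(s-10-12\gamma)$ on $\Pi$-odd vectors. So the kernel is odd at $j=3$ and even at $j=4,6$. By induction the $j$th coefficient vector has parity $(-1)^j$ under $\Pi$, which proves (c). ∎

If $J=0$, the same induction makes every coefficient vector at an $L$ pole even, so that $D\equiv0$. Combining this with Eq. (A3), we find that when an $L$ pole $t_L$ coexists with an $E_+$ pole,

$$
d'(t_L)=\mp2d_3\ne0, \tag{A8}
$$

with the upper sign for type $L$ and the lower sign for $\tilde L$.

## Appendix B: Proof of Lemma 4

Suppose that an $E$ pole exists. By (R3), and by choosing the sign of $x$, we may assume that $E_+$ occurs. Put $b=2/(X+1)$, $\epsilon=b/x$ and $b_S=2/(X+6)$. The coefficients of $\tau^{-2}$ are:

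| | $E_\pm,\tilde E_\pm$ | $A_1,A_2$ | $S$ | $L,\tilde L$ |
|---|---|---|---|---|
| $n$ | $1$ | $b$ | $b_S$ | $3b_S$ |
| $d$ | $\pm1$ | $\epsilon,\ -\epsilon$ | $0$ | $0$ |

At $E_\pm$, the principal part of $p$ is that of $F=\wp''/6+p_2\wp$, and $F'=(2\wp+p_2)\wp'$.

We use standard properties of $\wp$ [12]. For a half-period $h$, put $e_1=\wp(h)$, $Z=\wp-e_1$ and $M=(e_1-e_2)(e_1-e_3)=3e_1^2-g_2/4$. Define

$$
G=\wp(t)-\wp(t+h)=Z-\frac MZ,\qquad H=\wp(t)+\wp(t+h)=Z+\frac MZ+2e_1 .
$$

Then

$$
G'=\Big(1+\frac M{Z^2}\Big)\wp',\qquad H'=\Big(1-\frac M{Z^2}\Big)\wp',\qquad H+e_1=\frac{\wp'^2}{4Z^2}.\tag{B1}
$$

If $h^*\equiv h$, then $e_1$ and $M$ are real. In that case $M>0$, unless $\Lambda$ is rectangular and $h\equiv\omega+\omega'$.

### 1. Configurations with an $A$ pole

If $\sigma<1$, then (R3) and (R1) make the shift by $\omega'$ an exchange of the modes. It carries the $A$ pole to the real axis, which is impossible. Hence $X\ge9$, so that

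$$
|\epsilon|\le\tfrac1{15},\qquad b_S\le\tfrac2{15},\qquad 3(b-\epsilon)\ge\frac4{X+1}.
$$

We may assume that $A_1$ occurs, and we move the origin there. The line $\mathrm{Im}\,t=|\omega'|$ is then free of poles. By (R2) and (R3), $E_+$ lies at $w$ and $\tilde E_+$ at $-w\equiv w^*$, with $2w\not\equiv0$. Thus $\wp(w)$ is real and $\wp'(w)^2<0$. By (R1), either these are the only three $A$ and $E$ poles, or all six occur.

**Three poles.** Put $y=\wp(t)-\wp(w)$ and $B=\wp(w)+\Omega/3$. By Eq. (A2) and the addition theorem,

$$
d=\wp(t-w)+\wp(t+w)-2\wp(w)+\epsilon(y+B)=\frac{\wp'(w)^2}{y^2}+\frac{\wp''(w)}y+\epsilon(y+B).
$$

The constant terms of $d$ and $n-d$ at $w$ give

$$
(22-7X)\theta=\wp(2w)-2\wp(w)+\epsilon B,\tag{B2}
$$
$$
18(X-1)\theta=(b-\epsilon)B+b_S\sum_{t_S}[\wp(w-t_S)-\wp(t_S)],\tag{B3}
$$

where $t_S$ runs over the $S$ poles. There are at most two of them, since $d$ has at most six zeros.

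*Two $S$ poles.* They are triple zeros $\pm t_S$ of the even function $d$. So $d=\epsilon(y-y_0)^3/y^2$ with $y_0\neq0$, that is,

$$
B=-3y_0,\qquad\wp''(w)=3\epsilon y_0^2,\qquad\wp'(w)^2=-\epsilon y_0^3 .
$$

The duplication formula gives $\wp(2w)=-2\wp(w)-9\epsilon y_0/4$, and the sum in Eq. (B3) equals $-2(1-\epsilon)y_0$. Equations (B2) and (B3) become

$$
-\frac\theta{y_0}=\frac{12-21\epsilon/4}{60X^2-33X+18}=\frac{3(b-\epsilon)+2b_S(1-\epsilon)}{18(X-1)} .
$$

The middle expression is below $12.4/(56X^2)<2/(9X^2)$, while the last exceeds $2/(9X^2)$. This is a contradiction.

*At most one $S$ pole.* A single $S$ pole is a half-period off the line $\mathrm{Im}\,t=|\omega'|$, so it is $\omega$. Thus $p=F(t-w)+c\,\wp(t-\omega)+\text{const}$, where the middle term is absent if there is no $S$ pole. Lemma 2 gives $p'(0)=0$, whence

$$
\wp(w)=-p_2/2=(4X-1)\theta,\qquad B=3(5X^2-2X+3)\theta .
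$$

Since $4(5X^2-2X+3)>18(X^2-1)$, the quantity $18(X-1)\theta-(b-\epsilon)B$ is a negative multiple of $\theta$.

If the $S$ pole is present, then $\mathrm{Re}\,w\in\omega\mathbb Z$ implies that $\wp(w-\omega)$ and $\wp(w)$ are less than $\wp(\omega)$. So Eq. (B3) gives $\theta>0$ and $\wp(w)>0$, and $y_0=\wp(\omega)-\wp(w)$ is positive. The conditions $d''(\omega)=0$ and $\wp'(\omega)=0$ read

$$
\wp''(w)y_0+2\wp'(w)^2=\epsilon y_0^3,\qquad\wp'(w)^2+2\wp''(w)y_0+12\wp(w)y_0^2+4y_0^3=0 .
$$

Hence $3\wp'(w)^2=12\wp(w)y_0^2+(4+2\epsilon)y_0^3>0$, a contradiction.

If there is no $S$ pole, Eqs. (B3) and (B2) give $\theta=0$ and $\wp(2w)=\wp(w)=0$. So $2w\equiv-w$ and $\wp'(2w)=-\wp'(w)$. Equation (A5) becomes $5X(1-\epsilon)=(X+6)(1-b)$, which is false for $X\ge9$.

**Six poles.** The pole $A_2$ lies at a half-period $h$ off the line $\mathrm{Im}\,t=|\omega'|$. So $h=\omega$, and $e_1>e_2>e_3$. Changing the sign of $x$ if necessary, we may take $w$ imaginary. By (R1),

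$$
d=G(t-w)+G(t+w)+\epsilon G(t).
$$

This function has twelve zeros, four of them at the points with $2t\equiv h$. Four distinct $S$ poles $\pm t_S,\ \pm t_S+h$ would require twelve more. So $2t_S\equiv0$ or $h$, and the only available positions are $\pm h/2$. Therefore

$$
n=H(t-w)+H(t+w)+bH(t)+b'H(t-h/2)+\text{const},\qquad b'\in\{0,b_S\}.
$$

The constant terms at $0$ and $w$ give

$$
2G(w)=\epsilon(e_1+\Omega/3),\qquad d_2=-e_1+G(2w)+\epsilon G(w),\tag{B4}
$$
$$
n_2-\tfrac13b\Omega=(1-b)e_1+H(2w)-(2-b)H(w)+b'\big[H(w-\tfrac h2)-H(\tfrac h2)\big].\tag{B5}
$$

On the imaginary axis, $G<0$, $H\le-e_1$ and $H-G\ge2e_2>-e_1$. On the lines $\mathrm{Re}\,t=\pm h/2$ we have $|Z|^2=M$, so $H$ is real and $|H-2e_1|\le2\sqrt M\le3e_1$.

Equation (B4) gives $G(2w)=(1-\epsilon^2/2)e_1-c\theta$, where

$$
c=7X-22+\frac{10(3X^2-2X+2)}{X(X+1)^2}\in(0,7X).
$$

Hence $\theta>0$ and $H(2w)>-\epsilon^2e_1/2-7X\theta$. The right side of Eq. (B5) then exceeds

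$$
(3-2b-\epsilon^2/2-6b_S)e_1-7X\theta>-7X\theta .
$$

The left side equals $-(19X^2-35X+16)\theta/(X+1)$, which is less than $-7X\theta$. This is a contradiction.

### 2. Two $E$ poles and no $A$ pole

By (R3), the number of $E$ poles is two or four. If it is two, there are no $L$ poles, since reflection about one would turn $E_+$ into $E_-$.

We use the following observation twice. Suppose that the only poles are $E_+$ and one $\tilde E$ pole, separated by a half-period $h$. Then $p=F(\tau)-F(h)-\lambda$, and so

$$
p_4+\lambda=\tfrac15(e_1^2-2M)-p_2e_1,\qquad n_4=\tfrac15(3e_1^2+4M).\tag{B6}
$$

**The case $\sigma<1$.** The second pole is $\tilde E_-$, so (R1) applies and $d=G(\tau)$. A pair of $S$ poles would require six zeros, so there are none. We have $e_1=-d_2$ and $d_4=(3e_1^2-6M)/5$. Equations (A7) and (A6) give in turn

$$
M=27(X-1)(4X-19)\theta^2,\qquad\lambda=9(10X^2-77X-113)\theta^2\ge0 .
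$$

But $\lambda=\kappa^2/[36(X-1)]$ is negative.

**The case $\sigma>1$.** The second pole is $\tilde E_+$. With the origin at the midpoint, $d=\wp(t-w)+\wp(t+w)+\text{const}$, and $2w$ is imaginary modulo $\Lambda$. This function has at most four zeros.

An $S$ pole would be unique, hence a center of the reflection (R2), and we could take it as the origin. Then $\wp''(w)=0$, which implies $\wp'(2w)=-\wp'(w)\neq0$. Equation (A5) would give $5X=X+4$, which is false.

So there is no $S$ pole, and $n_3=d_3=\wp'(2w)$. By Eq. (A5) this number is zero. Thus $h=2w$ is an imaginary half-period, $M>0$ and $d_4=n_4$. Equations (A6) and (B6) give

$$
p_2e_1-2e_1^2-2M-2\lambda=(314X^2-670X-4)\theta^2 .
$$

Since $\lambda>0$, the left side is less than $p_2^2/8\le8X^2\theta^2$. The right side is at least $8X^2\theta^2$, a contradiction.

### 3. Four $E$ poles and no $A$ pole

Here (R1) applies, with $h^*\equiv h$. Move the origin to a point $t_0$ such that $E_\pm$ lie at $\pm v$. Then $\tilde E_\mp$ lie at $\pm v+h$, and

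$$
d=G(t-v)-G(t+v),\qquad2v\not\equiv0,h .
$$

This function has at most eight zeros, among them $0$ and $h$. By (R1) and (R2), the set of poles is invariant under $t\to-t$ and $t\to t+h$.

Four distinct $S$ poles would require twelve zeros. If $2t_S\equiv h$, then $d$ is even about $t_S$ and $t_S+h$, which would require eight zeros besides $0$ and $h$. So $2t_S\equiv0$. Also $2t_L\equiv0$, because reflection about an $L$ pole interchanges $E_+$ and $E_-$.

The $S$ and $L$ poles therefore occupy the pairs $\{0,h\}$ and $\{\omega_2,\omega_2+h\}$, where $\omega_2$ is another half-period. The second pair is absent in rank 1. Give the two pairs weights $b_0$ and $b_1$, equal to $0$, $2$ or $6$ for a pair that is empty, of type $S$, or of type $L$. At most one pair is of type $S$, and the origin may be moved to any half-period. Equation (A5) becomes

$$
-5XG'(2v)=(X+6)H'(2v)+b_0H'(v)+b_1H'(v+\omega_2).\tag{B7}
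$$

Rule (R3) says that

$$
t_0^*+v^*\equiv t_0+h\pm v,\tag{B8}
$$

with the upper sign for $\sigma<1$.

For $\sigma<1$ the half-period $h$ is imaginary, so $M>0$. Hence $M<0$ implies $\sigma>1$ and $h\equiv\omega+\omega'$. The imaginary part of Eq. (B8) then gives $t_0^*\equiv t_0+\omega'$, so conjugation interchanges the two pairs. Thus *$b_0\ne b_1$ implies $M>0$.*

Let $f_i$ be the value at $2v$ of the single-valued root $\sqrt{\wp-e_i}\sim1/t$, and put $\mu=M/f_1^4$. The half-argument formula $\wp(v)=\wp(2v)+f_1f_2+f_2f_3+f_3f_1$ gives

$$
G'(v)=-4(f_2+f_3)(f_1^2+f_2f_3),\qquad H'(v)=-4f_1(f_2+f_3)^2 .\tag{B9}
$$

Also $\wp'(2v)=-2f_1f_2f_3$. Replacing $v$ by $v+\omega_2$ reverses the signs of $f_1$ and $f_3$. In particular, $H'(v)+H'(v+\omega_2)=8\wp'(2v)$.

**The case $b_0=2$, $b_1\in\{0,6\}$.** Here $M>0$ and $G'(v)=-d'(0)/2=0$. Since $f_2+f_3\ne0$, we get $f_2f_3=-f_1^2$. It follows that $(f_2+f_3)^2=3e_1$ and $M=-3e_1f_1^2$. So $\mu>0$ and $H'(v)=2\mu\wp'(2v)\ne0$. Equation (B7) becomes

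$$
-X(6+4\mu)=6-2\mu+b_1(8-2\mu).
$$

This implies $|X|<9$, a contradiction.

**The case $b_0=6$, $b_1=0$.** Here $M>0$, and (R3) gives $t_0^*\equiv t_0+h$. By Eq. (B8), $v^*\equiv\pm v$, so $\wp(v)$ and $\wp(2v)$ are real. Equation (B1) gives $|H'|\le|G'|$ at both points, and Eq. (A8) gives $|G'(v)|=|G'(2v)|\ne0$. Then Eq. (B7) implies $5|X|\le|X+6|+6$, a contradiction.

**The case $b_0=b_1=6$.** Each pair contains one $L$ and one $\tilde L$ pole. Choose the origin and $\omega_2$ to be of type $L$. By Eq. (A8),

$$
G'(v)=G'(v+\omega_2)=-G'(2v)\ne0 .
$$

By Eq. (B9), the first equality gives $f_2^2=-f_1^2$. Hence $\mu=2(1-\varrho^2)$, where $\varrho=f_3/f_1$. The second equality gives $-2(1+\varrho^2)=\varrho(1+\mu)$, that is,

$$
(\varrho-2)(2\varrho^2+2\varrho+1)=0 .
$$

Equation (B7) reads $-5X(1+\mu)=(X+6)(1-\mu)+48$, so $\mu$ is real. This forces $\varrho=2$, $\mu=-6$ and $X=5$, a contradiction.

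**The case $b_0=b_1=0$.** Let $w=2v+h$ be the separation of $E_+$ and $\tilde E_+$. For $\sigma>1$ it is imaginary modulo $\Lambda$. We have $d_2=G(w)-e_1$ and $p=F(t-v)+F(t+v)+\text{const}$. Lemma 2 gives $p'(v+h)=0$, so $F'(w)=0$.

Suppose first that $\wp'(w)\ne0$. Then $\wp(w)=(4X-1)\theta$ is real, and Eq. (B7) gives

$$
\frac M{Z(w)^2}=\frac{3-2X}{3X+3}<0 .
$$

So $M<0$, $\sigma>1$, and $\Lambda$ is rectangular. As $w$ is imaginary, $\wp(w)$, $Z(w)$ and $\theta$ are negative. The two sides of the identity

$$
(21-3X)\theta=d_2+\wp(w)=Z(w)\big[2-M/Z(w)^2\big]
$$

then have opposite signs, a contradiction.

It remains to treat $\wp'(w)=0$. Then $h$, $2v$ and $w$ are the three half-periods, with $\wp$-values $e_1,e_2,e_3$. Expanding at $E_+$ and using $p(v+h)=-\lambda$, we find

$$
d_2=2e_3,\quad n_4=\tfrac45g_2,\quad d_4=6e_3^2-\tfrac65g_2,\quad p_4+\lambda=2e_2^2+2p_2e_2-\tfrac25g_2 .
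$$

Since $e_1$ and $e_3$ are real, $\zeta=e_2-e_3$ is real and nonzero. With $g_2=4(e_2^2+e_2e_3+e_3^2)$, Eq. (A7) becomes

$$
\zeta^2+3(X+20)\theta\zeta+\tfrac94(X-16)^2\theta^2=0.\tag{B10}
$$

Hence $\theta\neq0$. The discriminant $648(X+2)\theta^2$ must be nonnegative, so $\sigma>1$. Then $w$ is imaginary and $e_3$ is the smallest root, which gives $\zeta>0$ and $\theta=2e_3/(22-7X)>0$. The left side of Eq. (B10) is then positive. This last contradiction proves Lemma 4. ∎

## Appendix C: Relation to earlier solutions

The five families of Ref. [4], and the Lamé, Treibich–Verdier and genus-two solutions treated in Ref. [5], all belong to class (II). The third family of Ref. [4] is built from the same functions $\mathrm{dn}$ and $1/\mathrm{dn}$ as Eq. (2). There, however, each mode contains both functions and the two intensities coincide. In Eq. (2) the intensities differ, so no phase rotation, shift or boost relates the two solutions. We have not found Eq. (2) or Eq. (5) in the literature on Eqs. (1).
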